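\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Integer multipliers in degree two]{Integer multipliers in degree two: a proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of a theorem of Huguin: if the cycles of period at most $5$ of a quadratic rational map have their multipliers in the ring of integers of an imaginary quadratic field, then this map is a power map, a Chebyshev map or a Latt\`{e}s map. The original proof lists the possible multipliers at the fixed points and tests each case by computer. We replace this search by a unit attached to the cycles of periods $3$ and $4$, and we treat period $5$ by reduction modulo a prime.
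\end{abstract}

\maketitle

\section{Introduction}

Let $f \colon \widehat{\mathbb{C}} \rightarrow \widehat{\mathbb{C}}$ be a rational map of degree $d \geq 2$. If $z_{0}$ is a periodic point of $f$ with least period $k$, then the derivative of $f^{\circ k}$ at $z_{0}$, computed in any local coordinate, is called the \emph{multiplier} of the cycle of $z_{0}$. It does not change when $f$ is conjugated by a M\"{o}bius transformation. Three kinds of maps stand out for the arithmetic of their multipliers.

\begin{definition}
We call $f$ a \emph{power map} when it is conjugate to $z^{\pm d}$, and a \emph{Chebyshev map} when it is conjugate to $\pm T_{d}$, where $T_{d}\left( z +z^{-1} \right) = z^{d} +z^{-d}$. We call $f$ a \emph{Latt\`{e}s map} when $f \circ \Theta = \Theta \circ L$ for a holomorphic self-map $L$ of a complex torus $\mathbb{C}/\Lambda$ and a nonconstant holomorphic map $\Theta \colon \mathbb{C}/\Lambda \rightarrow \widehat{\mathbb{C}}$.
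\end{definition}

Each of these maps has all its multipliers in the ring of integers of some imaginary quadratic field~\cite{M2006}. Motivated by a conjecture of Milnor, Huguin established a converse in degree $2$ that involves only finitely many cycles.

\begin{theorem}[Huguin~\cite{H2022}]
\label{theorem:main}
Let $R$ be the ring of integers of an imaginary quadratic field $K \subset \mathbb{C}$, and let $f$ be a quadratic rational map. If every cycle of $f$ with period at most $5$ has its multiplier in $R$, then $f$ is a power map, a Chebyshev map or a Latt\`{e}s map.
\end{theorem}

Ji and Xie~\cite{JX2023} later proved the converse in every degree. Their argument was simplified in~\cite{BGHR2022}, and their result was extended to all number fields in~\cite{H2023}. These works use cycles of arbitrarily large period, so they do not give Theorem~\ref{theorem:main}. To our knowledge, its only earlier proof is that of~\cite{H2022}. There, the holomorphic fixed-point formula is solved in each ring $R$, which leaves two one-parameter families and several dozen isolated maps. The multiplier polynomials of periods $3$, $4$ and $5$ are then computed and factored by computer, and the outcome fills five tables with $41$ rows in all.

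Our proof does not enumerate the solutions of the fixed-point formula, and it does not compute the multiplier polynomials of periods $4$ and $5$. Superattracting and multiple fixed points need no separate treatment, and every calculation can be done by hand. It rests on two observations.
\begin{itemize}
\item Outside a few special cases, the cycles of period $4$ provide an element $b \in R$, and those of period $3$ force $b (b -4)$ to be a square. Then $b -2$ is the trace of a unit of $R$, so $b \in \lbrace 0, 1, 2, 3, 4 \rbrace$. It follows that $f$ is either a specific Latt\`{e}s map, or a map $z \mapsto \frac{x}{2} \left( z +z^{-1} \right)$, or the quotient of such a map by $z \mapsto -z$.
\item In the last two cases, unless $f$ is one of the maps in the conclusion, we find a prime modulo which $\frac{x}{2} \left( z +z^{-1} \right)$ becomes conjugate to $z^{\pm 2}$. Its multipliers of period $5$ are then governed by Gauss periods, which prevent them from lying in $K$.
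\end{itemize}

Several ingredients are borrowed. The coordinates on moduli space and the maps $\frac{x}{2} \left( z +z^{-1} \right)$ come from Milnor~\cite{M1993}. Proposition~\ref{proposition:three} is equivalent to the formula for the discriminant of the third multiplier polynomial that follows from~\cite{H2022}, where the fact that this discriminant is a square is already applied to the two one-parameter families. Our parameter for the cycles of period $4$ is an analogue of the trace used by Morton~\cite{Mo1998} for quadratic polynomials. The dynamical units of Morton and Silverman~\cite{MS1995} suggested looking for a unit, although we use none of their results.

Section~\ref{section:prelim} contains the formulas that we need, which hold for all quadratic rational maps. Section~\ref{section:proof} contains the arithmetic and the proof of Theorem~\ref{theorem:main}.

\section{Some preliminaries}
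\label{section:prelim}

In this section, $f$ is an arbitrary quadratic rational map.

\subsection{Coordinates on the moduli space}

Let $\lambda_{1}, \lambda_{2}, \lambda_{3}$ be the multipliers of $f$ at its fixed points, counted with multiplicity. By~\cite[Lemma~3.1]{M1993}, they determine $f$ up to conjugacy and satisfy
\begin{equation}
\label{equation:index}
\lambda_{1} \lambda_{2} \lambda_{3} = \lambda_{1} +\lambda_{2} +\lambda_{3} -2 \, \text{.}
\end{equation}
Put $u_{j} = \lambda_{j} +1$. By~\eqref{equation:index}, there are $s, n \in \mathbb{C}$ such that
\begin{equation}
\label{equation:u}
\left( X -u_{1} \right) \left( X -u_{2} \right) \left( X -u_{3} \right) = X^{3} -(s -3) X^{2} +n X -(n -4) \, \text{,}
\end{equation}
and the pair $(s, n)$ determines $f$ up to conjugacy. We also put
\[ m = n -3 \quad \text{and} \quad \Delta = m s^{2} -(s +2 m)^{2} \, \text{.} \]

By~\eqref{equation:index}, some fixed point has a multiplier $a \neq 0$. Sending it to $\infty$, sending its other preimage to $0$ and rescaling, we conjugate $f$ to
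\[ \phi_{a, \beta} \colon z \mapsto \frac{1}{a} \left( z +\beta +\frac{1}{z} \right) \, \text{,} \quad \text{with} \quad \beta \in \mathbb{C} \, \text{.} \]
The other two fixed points are the points $1/X$ with $X^{2} +\beta X +1 -a = 0$, and their multipliers are $\left( 1 -X^{2} \right)/a$. With $u_{1} = a +1$, this gives $a \left( u_{2} +u_{3} \right) = 4 -\beta^{2}$ and $a^{2} u_{2} u_{3} = 4 -(a +1) \beta^{2}$. Hence
\begin{equation}
\label{equation:sm}
a s = (a +2)^{2} -\beta^{2} \quad \text{and} \quad a^{2} m = (a +2)^{2} -(a +1)^{2} \beta^{2} \, \text{.}
\end{equation}
It follows that $a^{2} (s +2 m) = (a +2) \left( (a +2)^{2} -(2 a +1) \beta^{2} \right)$, and expanding in powers of $\beta^{2}$ yields
\begin{equation}
\label{equation:delta}
a^{4} \Delta = -\Gamma^{2} \, \text{,} \quad \text{where} \quad \Gamma = \beta \left( (a -1) (a +2)^{2} +(a +1) \beta^{2} \right) \, \text{.}
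\end{equation}

\subsection{Some special maps}

For $x \in \mathbb{C}^{*}$, define
\[ f_{x}(z) = \frac{x}{2} \left( z +\frac{1}{z} \right) \quad \text{and} \quad g_{x}(z) = \frac{x^{2}}{4} \left( z +2 +\frac{1}{z} \right) \, \text{,} \]
so that $g_{x}\left( z^{2} \right) = f_{x}(z)^{2}$. The multipliers at the fixed points are $\frac{2}{x}, x -1, x -1$ for $f_{x}$ and $\frac{4}{x^{2}}, x -1, -x -1$ for $g_{x}$. For $x \neq \pm 1$, conjugation by $z \mapsto \frac{z -1}{z +1}$ turns $f_{x}$ into
\begin{equation}
\label{equation:critical}
F(z) = \left( \frac{z^{2} +c}{1 +c z^{2}} \right)^{\epsilon} \, \text{,} \quad \text{with} \quad c = \frac{x -\epsilon}{x +\epsilon} \, \text{,}
\end{equation}
where both signs $\epsilon = \pm 1$ give the same map. It turns $f_{\pm 1}$ into $z^{\pm 2}$.

\begin{proposition}
\label{proposition:families}
If $\Delta = 0$, or if two of the $u_{j}$ have the same value different from $2$, then $f$ is conjugate to some $f_{x}$. If $n s = 4 (n -1)$, or if two of the $u_{j}$ have sum zero, then $f$ is conjugate to some $g_{x}$.
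\end{proposition}

\begin{proof}
If $\Delta = 0$, then $(1 +r) s +2 r^{2} = 0$ for some square root $r$ of $m$. The number $x = -1 -r$ is nonzero, and we have $s = 2 (x +1)^{2}/x$ and $m = (x +1)^{2}$. By~\eqref{equation:sm}, these are the invariants of $f_{x}$. If $u_{2} = u_{3} = x \neq 2$, then~\eqref{equation:index} gives $x \lambda_{1} = 2$, so $f$ is conjugate to $f_{x}$. If $u_{2} = -u_{3} = x$, then it gives $x^{2} \lambda_{1} = 4$, so $f$ is conjugate to $g_{x}$. Finally, if $n s = 4 (n -1)$, then the polynomial~\eqref{equation:u} equals $(X -s +3) \left( X^{2} +n \right)$, so two of its roots have sum zero.
\end{proof}

To recognize Latt\`{e}s maps, we use the following standard criterion: a quadratic rational map is a Latt\`{e}s map if its postcritical set $P$ consists of four points, none of which is critical. Indeed, $f^{-1}(P)$ then has six points, so it is the union of $P$ and the critical points. The function $\nu$ equal to $2$ on $P$ and to $1$ elsewhere therefore satisfies $\nu\left( f(z) \right) = \deg_{z}(f) \, \nu(z)$, and~\cite[Theorem~4.1]{M2006} applies.

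\begin{proposition}
\label{proposition:special}
The map with $(s, n) = (4, 1)$ is a Latt\`{e}s map. If $x = \pm 1$, then $f_{x}$ is a power map and $g_{x}$ is a Chebyshev map. If $x = \pm i$ or $x = \frac{\pm 1 \pm i \sqrt{7}}{2}$, then $f_{x}$ and $g_{x}$ are Latt\`{e}s maps.
\end{proposition}

\begin{proof}
All maps $\phi_{a, \beta}$ have critical points $\pm 1$. By~\eqref{equation:sm}, the first map is $\phi_{-2, 2 \sqrt{2}}$, whose critical orbits are $\pm 1 \mapsto \mp 1 -\sqrt{2} \mapsto 0 \mapsto \infty$. The map $g_{\pm 1}$ has the same multipliers $4, 0, -2$ at its fixed points as $z^{2} -2$. The postcritical set of $f_{\pm i}$ is $\lbrace \pm i, 0, \infty \rbrace$. If $x = \frac{\pm 1 \pm i \sqrt{7}}{2}$, then $x^{3} +x = \pm 2$, so $f_{x}(x) = f_{x}(1/x) = \pm 1/x$ and the postcritical set of $f_{x}$ is $\lbrace \pm x, \pm 1/x \rbrace$. Finally, $f_{x} \circ \Theta = \Theta \circ L$ implies $g_{x} \circ \Theta^{2} = \Theta^{2} \circ L$.
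\end{proof}

\subsection{Cycles of periods three and four}

It suffices to prove the next two propositions for $f = \phi_{a, \beta}$ with $(a, \beta)$ in a dense subset of $\mathbb{C}^{*} \times \mathbb{C}$. Indeed, their conclusions pass to the limit along a subsequence, because $\widehat{\mathbb{C}}$ is compact and the number $p$ below is a root of a monic cubic depending continuously on $(a, \beta)$.

\begin{proposition}
\label{proposition:three}
The map $f^{\circ 3}$ has fixed points whose multipliers $\mu, \mu^{\prime}$ satisfy $\left( \mu -\mu^{\prime} \right)^{2} = n \Delta$.
\end{proposition}

\begin{proof}
The fixed points of $f^{\circ 3}$ are simple for $f = \phi_{2, 0}$, and hence for generic $(a, \beta)$. We may thus assume that $f$ has three distinct fixed points and two cycles of period $3$. Let $z_{0}, z_{1}, z_{2}$ be one of these cycles, and write
\[ W(X) = \prod_{j} \left( 1 -X/z_{j} \right) = 1 -E_{1} X +E_{2} X^{2} -E X^{3} \, \text{.} \]
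We use the identity $a \left( f(z) -f(w) \right) = (z -w) \left( 1 -\frac{1}{z w} \right)$. Multiplying it over the pairs $\left( z_{j}, w \right)$, with $w$ a finite fixed point, gives $W(1/w) = a^{3}$. Therefore
\[ W(X) = a^{3} +\left( X^{2} +\beta X +1 -a \right) (\Phi -E X) \, \text{,} \quad \text{where} \quad \Phi = a^{2} +a +1 \, \text{.} \]
In particular, $E$ determines the cycle, $E_{1} = (1 -a) E -\beta \Phi$ and $E_{2} = \Phi -\beta E$. Multiplying the same identity over the pairs $\left( z_{j}, z_{j +1} \right)$ gives $1 -E_{2} +E_{1} E -E^{2} = a^{3}$, that is,
\[ E^{2} +(a +1) \beta E +\Phi = 0 \, \text{.} \]
So the two cycles correspond to the two roots $E, E^{\prime}$ of this equation, and we have $\left( E -E^{\prime} \right)^{2} = -a^{2} n$ by~\eqref{equation:sm}. The multiplier $\mu$ of the first cycle satisfies
\[ a^{3} \mu = W(1) W(-1) = C -2 a^{3} \beta E -\left( (2 -a)^{2} -\beta^{2} \right) E^{2} \, \text{,} \]
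where $C$ depends only on $a$ and $\beta$. Since $E +E^{\prime} = -(a +1) \beta$, we obtain $a^{3} \left( \mu -\mu^{\prime} \right) = -\left( E -E^{\prime} \right) \Gamma$, and~\eqref{equation:delta} completes the proof.
\end{proof}

\begin{proposition}
\label{proposition:four}
There exist $p, q \in \mathbb{C}$ such that
\begin{equation}
\label{equation:system}
p +q = n -s \, \text{,} \qquad q \left( p^{2} -n p +n \right) = (n -2)^{2}
\end{equation}
and $\rho = 1 +(q +4) (p q +n -2)$ is the multiplier of $f^{\circ 4}$ at one of its fixed points.
\end{proposition}

\begin{proof}
For $y \in \mathbb{C}$, put $A = 1 -a y$, $B = a +y +a y$ and $h = a +y +2 = 1 +A +B$. Given $a$, for all but finitely many $\beta$ we can choose $y$ so that $A B \neq 0$ and
\begin{equation}
\label{equation:beta}
\beta^{2} = \frac{(a +y) (1 +A)^{2}}{A B} \, \text{,}
\end{equation}
since the right-hand side is a nonconstant rational function of $y$. Write $\beta = -\kappa (1 +A)$ with $\kappa^{2} = \frac{a +y}{A B}$, and put $\theta = \frac{h}{A B}$.

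\emph{Step 1: a periodic orbit.} Let $r_{0}, r_{1}$ be the roots of $X^{2} -(y -a) X -1$, and set $r_{j +2} = r_{j}$. Then $r_{0} r_{1} = -1$ and $\left( 1 -a r_{0} \right) \left( 1 -a r_{1} \right) = A$. Choose $\delta_{0}$ with $\delta_{0}^{2} = a^{2} \theta \left( 1 +r_{1}^{2} \right)$, and define
\[ \delta_{j +1} = r_{j} \delta_{j} \, \text{,} \quad S_{j} = \kappa \left( 2 +a -a r_{j +1} \right) \, \text{,} \quad z_{j} = \frac{S_{j} +\delta_{j}}{2} \, \text{.} \]
Then $\delta_{j +2} = -\delta_{j}$, $z_{j +4} = z_{j}$ and $\delta_{j}^{2} = a^{2} \theta \left( 1 +r_{j +1}^{2} \right)$. Evaluating the identity
\[ (a +y) (2 +a -a X)^{2} -a^{2} h \left( 1 +X^{2} \right) = 4 B (1 -a X) -2 a^{2} \left( X^{2} -(y -a) X -1 \right) \]
at $r_{j +1}$ gives $S_{j}^{2} -\delta_{j}^{2} = 4 \left( 1 -a r_{j +1} \right)/A$, that is, $1/z_{j} = \left( 1 -a r_{j} \right) z_{j +2}$. Moreover,
\[ \left( 2 -a r_{j} \right) S_{j} -a S_{j +1} = \kappa \left( \left( 2 -a r_{0} \right) \left( 2 -a r_{1} \right) -a^{2} \right) = 2 \kappa (1 +A) = -2 \beta \, \text{.} \]
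Hence $2 \left( z_{j} +\beta +1/z_{j} \right) = \left( 2 -a r_{j} \right) S_{j} +2 \beta +a r_{j} \delta_{j} = 2 a z_{j +1}$, so $f\left( z_{j} \right) = z_{j +1}$.

\emph{Step 2: its multiplier.} Since $1 -a r_{j} = -r_{j} \left( a +r_{j +1} \right)$, we have
\[ f^{\prime}\left( z_{j} \right) f^{\prime}\left( z_{j +2} \right) = r_{j}^{2} -\frac{\left( 1 -a r_{j} \right)^{2} \delta_{j}^{2}}{a^{2}} = r_{j}^{2} \left( 1 -\theta \left( 1 +r_{j +1}^{2} \right) \left( a +r_{j +1} \right)^{2} \right) \, \text{.} \]
Let $d = \left( r_{0} -r_{1} \right)^{2} = h^{2} -4 B$. As $1 +r_{j}^{2} = r_{j} \left( r_{j} -r_{j +1} \right)$, the two numbers $\left( 1 +r_{j}^{2} \right) \left( a +r_{j} \right)^{2}$ have sum $d \left( 1 +y^{2} \right)$ and product $d A^{2}$. Now set
\[ e = \frac{1 +y^{2}}{A} \, \text{,} \quad p = 1 +y -e \, \text{,} \quad q = -\frac{h^{2}}{B} \, \text{.} \]
Then $d = -B (q +4)$, and the multiplier of $f^{\circ 4}$ at $z_{0}$ is
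\[ 1 -\theta d \left( 1 +y^{2} \right) +\theta^{2} d A^{2} = 1 +(q +4) (q +h e) \, \text{.} \]

\emph{Step 3: the relations.} Put $H = A -2 y +e$. We claim that $n -2 = -h H/B$ and $n -s = p +q$. By~\eqref{equation:sm} and~\eqref{equation:beta}, these are rational identities in $a$ and $y$, so we may take $a$ generic. Multiplied by $A B$, each side is a polynomial in $y$ of degree at most $3$, so four checks suffice.
\begin{itemize}
\item At $y = 0$, where $\beta^{2} = 4$, both sides of the first identity equal $-2 -\frac{4}{a}$ and both sides of the second equal $-a -4 -\frac{4}{a}$.
\item At $y = -a$ and at $y = \frac{2}{a}$, where $\beta = 0$, the common values are $2 +\frac{4}{a} +\frac{4}{a^{2}}$ and $\frac{4}{a^{2}} -a$.
\item As $y \rightarrow \infty$, where $\beta^{2} \sim \frac{-a y}{a +1}$, the common leading terms are $\frac{a +1}{a} y$ and $\left( \frac{a +1}{a} -\frac{1}{a +1} \right) y$.
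\end{itemize}
This proves the claim. With $k = p -1$, the relation $e A = 1 +y^{2}$ gives $k^{2} +1 = e H$ and $e B +k h = -H$. Hence $n -2 = h e -k q$, so that $q +h e = p q +n -2$. Finally,
\[ p^{2} -n p +n = k^{2} +1 -(n -2) k = \frac{H (e B +k h)}{B} = -\frac{H^{2}}{B} \, \text{,} \]
and multiplying by $q$ gives $(n -2)^{2}$.
\end{proof}

The next identity links the two periods.

\begin{proposition}
\label{proposition:link}
If $n \neq 2$ and $(p, q)$ is any solution of~\eqref{equation:system}, then
\[ (n -2)^{2} \, n \Delta = U^{2} q \left( p^{2} q -4 \right) \, \text{,} \quad \text{where} \quad U = (p -m -2)^{2} -m \, \text{.} \]
\end{proposition}

\begin{proof}
Put $P = p^{2} -n p +n$. Let $r$ be a square root of $m$, and let $w = p -r^{2} -r -2$. Then $s P = (n -p) P -\left( 1 +r^{2} \right)^{2}$ by~\eqref{equation:system}, and $P = (1 +r) \left( 1 +r^{2} \right) +(1 +r)^{2} w +w^{2}$. Therefore
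\[ \left( (1 +r) s +2 r^{2} \right) P = \left( 1 +r^{2} -(1 +r) w \right) P -(1 +r) \left( 1 +r^{2} \right)^{2} = w^{2} \left( 2 -(1 +r) p \right) \, \text{.} \]
Multiplying this by the same relation for $-r$ gives $-\Delta P^{2} = U^{2} \left( (2 -p)^{2} -m p^{2} \right)$. On the other hand,
\[ n \left( (2 -p)^{2} -m p^{2} \right) = 4 P -(n -2)^{2} p^{2} = P \left( 4 -p^{2} q \right) \, \text{.} \]
Thus $n \Delta P^{2} = U^{2} P \left( p^{2} q -4 \right)$, and the result follows from $q P = (n -2)^{2} \neq 0$.
\end{proof}

\section{Proof of the result}
\label{section:proof}

From now on, $K$ and $R$ are as in Theorem~\ref{theorem:main}, and $\omega = \exp(2 \pi i/3)$. Recall that $R$ is integrally closed and that its units are its elements of norm $1$, all of which belong to $\left\lbrace \pm 1, \pm i, \pm \omega, \pm \omega^{2} \right\rbrace$. The theorem will be deduced from two lemmas, one for the periods up to $4$ and one for period $5$.

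\begin{lemma}
\label{lemma:four}
Let $f$ be a quadratic rational map whose cycles of period at most $4$ have their multipliers in $R$. Then $(s, n) = (4, 1)$, or $f$ is conjugate to some $f_{x}$ or $g_{x}$.
\end{lemma}

\begin{proof}
The numbers $u_{j}$, $s$ and $n$ lie in $R$. By Proposition~\ref{proposition:families}, we may assume that $\Delta \neq 0$, and we also assume that $(s, n) \neq (4, 1)$.

We first show that~\eqref{equation:system} has a solution in $R^{2}$. Eliminating $q$ gives a monic cubic in $p$ with coefficients in $R$, so it is enough to see that this cubic is reducible over $K$. Otherwise, for the solution given by Proposition~\ref{proposition:four}, $q$ has degree $3$ over $K$, so $1$, $q$ and $p q = q (n -s -q)$ are linearly independent over $K$. But~\eqref{equation:system} gives $p q^{2} = n q -s p q -(n -2)^{2}$, and hence
\[ \rho = (4 -s) p q +2 (n -1) q +5 -(n -4)^{2} \, \text{.} \]
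Since $\rho \in R$, this forces $(s, n) = (4, 1)$, which we excluded. We now fix a solution $(p, q) \in R^{2}$.

\emph{The main case: $n \notin \lbrace 0, 2 \rbrace$.} By Propositions~\ref{proposition:three} and~\ref{proposition:link}, $q \left( p^{2} q -4 \right)$ is a nonzero square in $K$. Put $b = p^{2} q$. Then $b \neq 4$ and $b (b -4)$ is a square in $K$, so the roots of $X^{2} -(b -2) X +1$ are units of $R$. Therefore $b \in \lbrace 0, 1, 2, 3 \rbrace$. Note also that~\eqref{equation:system} gives
\begin{equation}
\label{equation:divisor}
n \left( 4 -n +(1 -p) q \right) = 4 -b \, \text{.}
\end{equation}

If $b = 0$, then $p = 0$ and $(n -s) n = (n -2)^{2}$. Thus $n s = 4 (n -1)$, and Proposition~\ref{proposition:families} applies.

If $b$ is odd, reduce modulo a prime of $R$ above $2$, whose residue field embeds in $\mathbb{F}_{4}$. There $p^{2} q = 1 = p^{3}$, so $q = p$ and $s = n$, and $n \neq 0$ by~\eqref{equation:divisor}. Since $s = \lambda_{1} \lambda_{2} \lambda_{3}$ and $n = u_{1} u_{2} u_{3}$ in this field, the three $\lambda_{j}$ lie in the two-element set $\mathbb{F}_{4} \setminus \lbrace 0, 1 \rbrace$. Two of them coincide, say $\lambda_{1} = \lambda_{2}$, and then~\eqref{equation:index} gives $\lambda_{1}^{2} = 1$. This is a contradiction.

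If $b = 2$, then the two units are $\pm i$, so $R = \mathbb{Z}[i]$. Both $n$ and $p^{2}$ divide $2$, and~\eqref{equation:divisor} becomes
\[ n +\frac{2}{n} = 4 +\frac{2 (1 -p)}{p^{2}} \, \text{.} \]
The left-hand side lies in $\lbrace \pm 3, \pm 2, \pm i \rbrace$. For $p = 1$, $-1$, $\pm i$, $1 \pm i$, $-1 \pm i$, the right-hand side equals $4$, $8$, $2 \pm 2 i$, $3$, $5 \pm 2 i$, respectively. Hence $p = 1 \pm i$, $q = \mp i$, $n = 1$ and $s = 0$. Again $n s = 4 (n -1)$.

\emph{The case $n = 2$.} By~\eqref{equation:u}, we have $u_{1} u_{2} u_{3} = -2$. Taking norms shows that some $u_{j}$ is a unit, say $u_{1} = \eta$. Then $u_{2} u_{3} = -2/\eta$ and $u_{2} +u_{3} = 2 (\eta +1)/\eta^{2}$, so
\[ \eta^{4} \left( u_{2} -u_{3} \right)^{2}/4 = (\eta +1)^{2} +2 \eta^{3} \, \text{.} \]
The right-hand side is $6$ if $\eta = 1$, and it has norm $3$ or $7$ if $\eta = \pm \omega^{\pm 1}$. In these cases it is not a square in $K$. So either $\eta = -1$ and $u_{2} +u_{3} = 0$, or $\eta = \pm i$ and $u_{2} = u_{3} \neq 2$. Proposition~\ref{proposition:families} applies in both cases.

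\emph{The case $n = 0$.} By~\eqref{equation:u}, the numbers $v_{j} = 2/u_{j}$ satisfy $v_{j}^{2} = s -3 -u_{j}$, so they lie in $R$, and they have sum $0$ and product $-2$. Hence one of them is a unit, say $v_{1} = \eta$, and $\left( v_{2} -v_{3} \right)^{2} = \eta^{2} \left( 1 +8 \eta^{-3} \right)$. This excludes $\eta = \pm i$ and $\eta = -\omega^{\pm 1}$, since $1 \pm 8 i$ is not a square in $\mathbb{Q}(i)$ and $-7$ is not a square in $\mathbb{Q}(\omega)$. If $\eta = \pm 1$, then $s = 3 +2/\eta +\eta^{2} \in \lbrace 2, 6 \rbrace$. But then the cubic $p^{3} +s p^{2} +4$ given by~\eqref{equation:system} has no rational root, and hence no root in $K$, which is impossible. So $\eta = \omega^{\pm 1}$ and $\left\lbrace v_{2}, v_{3} \right\rbrace = \lbrace \eta, -2 \eta \rbrace$. Two of the $u_{j}$ equal $2/\eta \neq 2$, and Proposition~\ref{proposition:families} applies.
\end{proof}

It remains to find the admissible values of $x$. We use two classical facts on Gauss periods~\cite[Articles~356 and~358]{G1801}. If $\zeta$ is a primitive $31$st root of unity, then $\sum_{j = 0}^{4} \left( \zeta^{2^{j}} +\zeta^{-2^{j}} \right)$, whose exponents are the nonzero cubes modulo $31$, is a root of
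\[ G(X) = X^{3} +X^{2} -10 X -8 \, \text{.} \]
If $\zeta$ is a primitive $11$th root of unity, then the numbers $\gamma_{\pm} = \sum_{j = 0}^{4} \zeta^{\pm (-2)^{j}}$, whose exponents are the nonzero squares and the nonsquares modulo $11$, satisfy $\gamma_{+} +\gamma_{-} = -1$ and $\left( \gamma_{+} -\gamma_{-} \right)^{2} = -11$.

\begin{lemma}
\label{lemma:five}
Let $x$ be a divisor of $2$ in $R$. If the multipliers of $f_{x}^{\circ 5}$ at its fixed points lie in $K$, then $x = \pm 1$, $x = \pm i$ or $x = \frac{\pm 1 \pm i \sqrt{7}}{2}$.
\end{lemma}

\begin{proof}
Assume that $x \neq \pm 1$. Suppose that $\epsilon \in \lbrace -1, 1 \rbrace$ and that an odd prime $\ell$ divides $\lvert x -\epsilon \rvert^{2}$. Choose a valuation $v$ on $\overline{\mathbb{Q}}$ with $v(\ell) = 1$ and $v(x -\epsilon) > 0$. Denote by $\mathcal{O}$ its valuation ring, in which all congruences are taken, and by $\mathfrak{m}$ its maximal ideal. In the normal form~\eqref{equation:critical}, we have $v(c) = v(x -\epsilon) > 0$, so $F$ reduces to $z^{2 \epsilon}$ modulo $\mathfrak{m}$.

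Let $\xi$ satisfy $\xi^{32 -\epsilon} = 1$. The numerator of $F^{\circ 5}(z) -z$ splits into linear factors over $\mathcal{O}$, and its reduction is nonzero and vanishes at $\xi$. So $F^{\circ 5}$ has a fixed point $z_{0} \equiv \xi \pmod{\mathfrak{m}}$. The points $z_{j} = F^{\circ j}\left( z_{0} \right)$ are units of $\mathcal{O}$, and they satisfy
\[ z_{j +1} \equiv z_{j}^{2 \epsilon} \pmod{c} \, \text{,} \qquad \frac{z_{j} F^{\prime}\left( z_{j} \right)}{z_{j +1}} \equiv 2 \epsilon \left( 1 -c \left( z_{j}^{2} +z_{j}^{-2} \right) \right) \pmod{c^{2}} \, \text{.} \]
Multiplying over $j = 0, \dotsc, 4$, we see that the multiplier of $F^{\circ 5}$ at $z_{0}$ equals $32 \epsilon (1 -c t)$, where $t \in \mathcal{O}$ and
\begin{equation}
\label{equation:trace}
t \equiv \sum_{j = 0}^{4} \left( z_{j} +z_{j}^{-1} \right) \pmod{c} \, \text{.}
\end{equation}
By hypothesis, $t \in K$.

Take first $\epsilon = 1$ and $\xi$ of order $31$. Since $\lvert x -1 \rvert^{2} \leq 9$, we have $\ell \in \lbrace 3, 5, 7 \rbrace$. The values of $G$ at $-3, \dotsc, 3$ are $4, 8, 2, -8, -16, -16, -2$, so $G$ is irreducible modulo $\ell$. By~\eqref{equation:trace}, the residue of $t$ is a root of $G$, although it has degree at most $2$ over $\mathbb{F}_{\ell}$. This contradiction shows that $\lvert x -1 \rvert^{2} = \lvert x \rvert^{2} +1 -2 \Re(x)$ is a power of $2$. Now $x$ is a unit, has norm $2$, or is twice a unit. Accordingly, $x$ belongs to
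\[ \left\lbrace \pm i, \tfrac{1 \pm i \sqrt{3}}{2} \right\rbrace \, \text{,} \quad \left\lbrace 1 \pm i, \tfrac{\pm 1 \pm i \sqrt{7}}{2} \right\rbrace \quad \text{or} \quad \lbrace 2 \rbrace \, \text{.} \]
We exclude the unwanted values by taking $\epsilon = -1$. Let $\zeta$ have order $11$.

If $x = 1 \pm i$, take $\ell = 5$ and $\xi = \omega \zeta$. By~\eqref{equation:trace}, we have $t \equiv \omega \gamma_{+} +\omega^{2} \gamma_{-}$, and hence $(2 t -1)^{2} \equiv 33$, modulo $\mathfrak{m}$. But $K = \mathbb{Q}(i)$ has residue field $\mathbb{F}_{5}$, in which $33$ is not a square.

If $x = 2$ or $x = \frac{1 \pm i \sqrt{3}}{2}$, take $\ell = 3$ and $\xi = \zeta$, so that $v(c) \in \left\lbrace 1, \frac{1}{2} \right\rbrace$. Write $z_{0} = \zeta (1 +\delta)$ and $\Pi = z_{0} \dotsm z_{4}$. Then $\Pi \equiv z_{0}^{11} = (1 +\delta)^{11} \pmod{c}$, and in particular $v(\Pi -1) > 0$. Multiplying the relations $z_{j +1} z_{j}^{2} = \left( 1 +c z_{j}^{2} \right)/\left( 1 +c z_{j}^{-2} \right)$ gives
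\[ (\Pi -1)^{3} +3 \Pi (\Pi -1) = \Pi^{3} -1 \equiv c \left( \gamma_{-} -\gamma_{+} \right) \pmod{c \, \mathfrak{m}} \, \text{.} \]
The right-hand side has valuation $v(c) \leq 1$, while $3 \Pi (\Pi -1)$ has valuation greater than $1$. So $v(\Pi -1) = v(c)/3$, and therefore $v(\delta) = v(c)/3$. In particular, $\delta^{2}$ divides both $c$ and $3$. As $-2 \equiv 1 \pmod{3}$, we obtain $z_{j}^{\pm 1} \equiv \zeta^{\pm (-2)^{j}} (1 \pm \delta) \pmod{\delta^{2}}$, and~\eqref{equation:trace} becomes
\[ t \equiv -1 +\delta \left( \gamma_{+} -\gamma_{-} \right) \pmod{\delta^{2}} \, \text{.} \]
Thus $v(t +1) \in \left\lbrace \frac{1}{3}, \frac{1}{6} \right\rbrace$, which is impossible since $v\left( K^{*} \right) \subset \frac{1}{2} \mathbb{Z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:four} and Proposition~\ref{proposition:special}, we may assume that $f = f_{x}$ or $f = g_{x}$. The multipliers at the fixed points show that $x \in R$ and that $2/x$ or its square lies in $R$. Hence $x$ divides $2$ in $R$.

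The multipliers of $f_{x}^{\circ 5}$ at its fixed points lie in $R$. This is clear if $f = f_{x}$. If $f = g_{x}$, then the multiplier at $\infty$ is $(2/x)^{5}$, and any other fixed point $z_{0}$ of $f_{x}^{\circ 5}$ is nonzero, so $z_{0}^{2}$ is a fixed point of $g_{x}^{\circ 5}$ with the same multiplier. Lemma~\ref{lemma:five} and Proposition~\ref{proposition:special} now show that $f$ is a power map, a Chebyshev map or a Latt\`{e}s map.
\end{proof}

\end{document}
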